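\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\W}{\mathring W}
\newcommand{\w}{\mathring w}
\newcommand{\RR}{\mathring R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\half}{\frac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\subjclass[2020]{33D52, 20C08}
\title[Standard bases via Gram--Schmidt]
{Standard bases and nonsymmetric Macdonald polynomials via Gram--Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ion's theorem relating nonsymmetric Macdonald
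polynomials to the Kazhdan--Lusztig involution and to the standard and dual
standard bases of the maximal parabolic module. The theorem is read off from
one Gram matrix, which is symmetric and becomes the identity at $q=\infty$.
Double affine Hecke algebras and intertwiners are not used.
\end{abstract}
\maketitle

\section*{Introduction}

The nonsymmetric Macdonald polynomials $E_\la(q,t)$ of a root system arose in
the work of Opdam \cite{opdam}, Macdonald (see \cite{mac}), Cherednik \cite{c1}
and Sahi \cite{sahi1}. They are obtained by orthogonalizing the monomials in
the group algebra $\cR$ of the weight lattice $P$. The same space is the maximal
parabolic module of the extended affine Hecke algebra, so it also carries a
standard basis, a dual standard basis and a Kazhdan--Lusztig involution.
Ion \cite[Theorem 4.8]{ion} showed how the two structures fit together; type $A$
goes back to Knop \cite{knop1,knop2}. In the statement, $\widetilde E_\la$ is
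$E_\la$ times an explicit monomial in $t^{-\half}$.

\medskip
\noindent{\bf Theorem.} {\it Each $\widetilde E_\la(q,t)$ is fixed by the
Kazhdan--Lusztig involution. The limits $q\to\infty$ and $q\to0$ exist, and
\begin{enumerate}
\item the $\widetilde E_\la(\infty,t)$ form the standard basis;
\item the $\widetilde E_\la(0,t)$ form the dual standard basis.
\end{enumerate}}
\medskip

The proof in \cite{ion} generates $E_\la$ by the intertwiner recursion
\cite{knop1,c2,sahi1,ion0}, controls the limit by a polynomiality theorem, and
follows the normalization through the recursion. One can shorten it by taking
the limit in each intertwiner, or in the alcove walk expansion of their product
\cite{ry,os}. The recursion is then still the main input. It rests on the
spectrum of the Cherednik operators and on their commutation relations with the
affine intertwiner, which come from the duality of the double affine Hecke
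algebra.

Our proof needs none of this. Let $M_\la$ be the standard basis, $\kappa$ the
involution, and $\ip{\cdot}{\cdot}$ the Cherednik scalar product. We show that
\[
G_{\la\mu}=\ip{M_\la}{\kappa M_\mu}
\]
is a symmetric matrix which equals the identity at $q=\infty$. Both claims
reduce, by double cosets, to evident properties of the constant term of a
single dominant monomial against the Cherednik kernel. Since $G$ is the identity
at $q=\infty$, orthogonalization does not move $M_\la$ there. Since $G$ is
symmetric, orthogonalization commutes with $\kappa$. The argument is the same
for reduced and nonreduced root systems, and it does not need the
specialization of two parameters made in \cite{ion} in the nonreduced case.

Several ingredients have precedents. The orthonormality of the standard basis in
the limit appears in \cite[Section 4.3]{ion} (see also \cite{knop2}), where it is
deduced from the theorem and the norm formulas. We reverse this implication.
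Direct proofs of orthogonality for the limiting polynomials were given by
Descouens and Lascoux \cite{dl} and by Blasiak et al.\ \cite{bhmps} in type $A$,
and by Venkateswaran \cite{venk} in type $BC$. Our computation at $q=\infty$ is
a simple relative of Opdam's formula for the trace of the affine Hecke algebra
\cite{opdam2}. The symmetry of $G$ is an instance of Gelfand's trick, and the
signed products in Lemma \ref{triangular} are familiar from alcove walks
\cite{ram,goertz}.

Sections \ref{s1} and \ref{s2} fix notation and recall standard material. The
properties of the scalar product that we use are proved there in full. The
proof of the theorem, stated precisely as Theorem \ref{main}, is Section
\ref{s3}.

\section{Preliminaries}\label{s1}

\subsection{Affine root systems}
We follow the conventions of \cite{ion}. Let $\RR$ be a finite irreducible root
system, possibly nonreduced, spanning a Euclidean space $V$. It has simple roots
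$\al_1,\dots,\al_n$, Weyl group $\W$ with longest element $w_\circ$, and weight
lattice $P=\{\la\mid(\la,\al^\vee)\in\Z\text{ for all }\al\in\RR\}$. Adjoin to $V$
a vector $\delta$ orthogonal to $V$ and to itself. The affine root system
$R\subset V\oplus\mathbb R\delta$ is defined as follows.

If $\RR$ is reduced, the short roots have square length $2$ and $\theta$ is the
highest short root. The affine roots are the $\al+\frac k2(\al,\al)\delta$ with
$\al\in\RR$ and $k\in\Z$, and $\al_0=\delta-\theta$.

If $\RR$ is nonreduced, the square lengths are $1,2,4$, the vector $2\al_n$ is a
root, and $\theta$ is the highest root. The affine roots are the $\al+k\delta$
with $k\in\half\Z$ for short $\al$ and $k\in\Z$ otherwise, and
$\al_0=\half(\delta-\theta)$.

In both cases $\al_0,\dots,\al_n$ is a basis of $R$. Let $S$ be the set of
positive $a\in R$ with $2a\notin R$, and let $a_i$ be the multiple of $\al_i$
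lying in $S$. The simple reflection $s_i$ permutes $S\setminus\{a_i\}$.

\subsection{Affine Weyl groups}
The extended affine Weyl group $W^e=P\rtimes\W$ consists of the elements
$\tau_\la v$ with $\la\in P$ and $v\in\W$. It acts on $R$, with
$\tau_\la(x)=x-(x,\la)\delta$. We have $W^e=W\rtimes\Omega$, where $W$ is the
Coxeter group generated by $s_0,\dots,s_n$ and $\Omega$ is the finite group of
elements of length zero. The length is given by the Iwahori--Matsumoto formula
\begin{equation}\label{length}
\ell(\tau_\la v)=\sum_{\al}\bigl|(\la,\al^\vee)-\varepsilon(v^{-1}\al)\bigr|.
\end{equation}
Here $\al$ runs over the indivisible positive roots of $\RR$, and $\varepsilon$ is
$1$ on negative roots and $0$ on positive roots. In particular, for $\nu$
dominant, $\mu$ strictly dominant and $v\in\W$,
\begin{equation}\label{additive}
\ell(\tau_{-\nu}v)=\ell(v^{-1}\tau_\nu)=\ell(\tau_\nu)+\ell(v),
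\qquad \ell(\tau_\mu v)=\ell(\tau_\mu)-\ell(v).
\end{equation}

\subsection{Coset representatives}
Let $m_\la$ be the shortest element of $\tau_\la\W$, so that
$\ell(m_\la v)=\ell(m_\la)+\ell(v)$ for $v\in\W$. (It is written
$w_\la\omega_{\tilde\la}$ in \cite{ion}.) Let $\w_\la$ be the shortest $v\in\W$
for which $v^{-1}\la$ is anti-dominant. Then
\begin{equation}\label{mla}
m_\la=\tau_\la\w_\la .
\end{equation}
Indeed, let $\rho$ be strictly dominant, let $\epsilon>0$ be small, and choose $v$
so that $v^{-1}(\la-\epsilon\rho)$ is anti-dominant. Then $v^{-1}\la$ is
anti-dominant, and the positive roots made negative by $v^{-1}$ are exactly those
with $(\la,\al)>0$. Any element that makes $\la$ anti-dominant makes these roots
negative, so $v=\w_\la$. This $v$ also minimizes every summand of \eqref{length}.

The Bruhat order extends to $W^e$, with elements of different cosets of $W$
incomparable. For weights we write $\mu<\la$ if $m_\mu<m_\la$. Each weight has
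finitely many predecessors.

\section{Nonsymmetric Macdonald polynomials}\label{s2}

\subsection{Parameters and conventions}
Take indeterminates $t_a^\half$, $a\in R$, one for each $W^e$-orbit, and set
$t_a^\half=1$ for $a\notin R$. Put
\[
A=\Z[t_a^{\pm\half}],\qquad u=q^{-\half},\qquad \fm=uA[[u]],
\]
and let $\F$ be the field of fractions of $A[u]$. We identify an element of $\F$
with its Laurent expansion in $u$. Thus the elements of $\F\cap\fm$ vanish at
$q=\infty$.

Let $\cR=\F[e^\la;\la\in P]$ and $e^{\la+k\delta}=q^{-k}e^\la$. A bar denotes the
ring involution of $\cR$ that inverts $u$, every $t_a^\half$ and every $e^\la$.
For $a\in S$ and $0\le i\le n$ define
\[
c_a=\frac{t_a^{\half}+(t_{a/2}^{\half}-t_{a/2}^{-\half})e^{a/2}-t_a^{-\half}e^a}{1-e^a},
\qquad D_if=c_{a_i}(s_if-f),
\]
where $s_ie^x=e^{s_ix}$. The operators $D_i$ preserve $\cR$. They commute with the
bar, because $\bar c_a=c_a$.

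\subsection{The affine Hecke algebra}
Put $t_i=t_{a_i}$ for $1\le i\le n$. Put $t_0=t_{\al_0}$ if $\RR$ is reduced and
$t_0=t_{\al_n}$ if it is not. The extended affine Hecke algebra $\cH$ (denoted
$\cH^e_X$ in \cite{ion}) has an $\F$-basis $T_w$, $w\in W^e$. We have
$T_xT_y=T_{xy}$ when lengths add, and $T_i=T_{s_i}$ satisfies
$T_i^{-1}=T_i-t_i^{\half}+t_i^{-\half}$. Hence, for all $w$ and suitable signs,
\begin{equation}\label{signs}
T_{s_iw}=T_i^{\pm1}T_w,\qquad T_{ws_i}=T_wT_i^{\pm1}.
\end{equation}
The linear map $\flat:T_w\mapsto T_{w^{-1}}$ is an anti-automorphism. For the
bilinear form in which the $T_w$ are orthonormal, left multiplication by $h$ is
adjoint to left multiplication by $h^\flat$, as one sees on generators. So if
$\tr(h)$ is the coefficient of the identity in $h$, then
\begin{equation}\label{trace}
\tr(T_{x^{-1}}T_y)=\delta_{x,y}.
\end{equation}

Let $\mathring\cH$ be the subalgebra generated by $T_1,\dots,T_n$, and let $\chi$
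be its character $T_i\mapsto t_i^\half$. We write $\chi(v)=\chi(T_v)$ for
$v\in\W$. The Bernstein--Lusztig presentation (\cite[Section 3]{lusztig},
\cite[Chapter 4]{mac}) identifies the parabolic module
$\cH\otimes_{\mathring\cH}\chi$ with $\cR$ in the following way.

\begin{Prop}\label{BL}
There is an action of $\cH$ on $\cR$ in which $T_i=t_i^\half+D_i$ for
$1\le i\le n$, and $T_{\tau_\nu}$ is multiplication by $e^\nu$ for dominant $\nu$.
The map $h\otimes1\mapsto h\cdot1$ is an isomorphism from
$\cH\otimes_{\mathring\cH}\chi$ to $\cR$.
\end{Prop}

\subsection{The Cherednik scalar product}
The Cherednik kernel, before normalization, is
\[
K=\prod_{a\in S}\frac{t_a^\half}{c_a}\ \in\ A[[e^{\al_0},\dots,e^{\al_n}]].
\]
Collecting terms, we write $K=\sum_{\mu\in P}K_\mu e^\mu$ with
$K_\mu\in A[[u]]$. Reducing these coefficients modulo $\fm$ amounts to setting
$e^{\al_0}=0$. In particular $K_0\in1+\fm$. Define an $\F$-linear functional and
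a pairing by
\[
\phi(e^\mu)=K_{-\mu}/K_0,\qquad \ip fg=\phi(f\bar g).
\]

\begin{Lm}\label{dominant}
If $\nu\ne0$ is dominant, then $\phi(e^\nu)=\phi(e^{-w_\circ\nu})$ and
$\phi(e^\nu)\in\fm$.
\end{Lm}
\begin{proof}
The map $\al+k\delta\mapsto-w_\circ\al+k\delta=w_\circ s_\al(\al+k\delta)$ permutes
$S$ and preserves the parameters, so it fixes $K$. Next, $-\nu$ is not a
nonnegative combination of $\al_1,\dots,\al_n$, since otherwise
$(\nu,-\nu)\ge0$. Hence $K_{-\nu}\in\fm$.
\end{proof}

The next statement is well known \cite[Section 5.1]{mac}. We include a proof.

\begin{Prop}\label{form}
Let $f,g\in\cR$ and $1\le i\le n$. Then
\begin{enumerate}
\item $\phi(T_if)=t_i^\half\phi(f)$ and $\ip{T_if}{g}=\ip{f}{T_i^{-1}g}$;
\item $\ip fg$ lies in $\F$, and $\ip gf=\overline{\ip fg}$.
\end{enumerate}
\end{Prop}
\begin{proof}
For $0\le j\le n$ the series $c_{a_j}K$ is $s_j$-invariant, because $s_j$ permutes
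$S\setminus\{a_j\}$. The constant term is also $s_j$-invariant, so
$\phi((D_jf)g)=\phi(f\,D_jg)$. Thus $\phi\circ D_j=0$ and $D_j$ is self-adjoint.
This gives (1), since $T_i^{\pm1}=t_i^{\pm\half}+D_i$.

The space $U=\sum_{j=0}^nD_j\cR$ is stable under the bar and is killed by $\phi$,
and $\phi(1)=1$. So (2) follows once we know that $\cR=\F+U$. Let $\la\neq0$, and
assume inductively that $e^\mu\in\F+U$ whenever $|\mu|<|\la|$. If $(\la,a_j)>0$,
then
\[
D_je^\la=t_{a_j}^{\half}e^{s_j\la}-t_{a_j}^{-\half}e^\la+\cdots,
\]
where the omitted exponents lie strictly between $\la$ and $s_j\la$ and are
therefore shorter. So $e^{s_j\la}\equiv t_{a_j}^{-1}e^\la$ modulo $\F+U$. Taking
$j\geq1$, we see that the $e^{v\la}$, $v\in\W$, are all congruent up to monomials
in the $t_a^{\pm1}$. We may thus take $\la$ anti-dominant. Then $(\la,a_0)>0$ and
$e^{s_0\la}=q^ke^{s_\theta\la}$ with $k>0$. The relation for $j=0$ now says that
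$(q^k-z)e^\la\equiv0$ for some $z\in A$. Hence $e^\la\equiv0$.
\end{proof}

\subsection{Macdonald polynomials}
Let $\cR_{<\la}$ be the span of the $e^\mu$ with $\mu<\la$.

\begin{Def}\label{E}
The nonsymmetric Macdonald polynomial $E_\la(q,t)$ is the unique element of
$e^\la+\cR_{<\la}$ with $\ip{E_\la}{\cR_{<\la}}=0$. Its normalized form is
$\widetilde E_\la=\chi(\w_\la)^{-1}E_\la$.
\end{Def}

This is the classical definition. The same polynomials are the monic joint
eigenfunctions of the Cherednik operators, which is how they are introduced in
\cite{ion}; see \cite[Section 5.2]{mac}, \cite[Section 2.2]{ion0} and
\cite{c1,sahi2}. The order used in \cite{mac} is a refinement of the Bruhat order
in which each weight still has finitely many predecessors. Everything below holds
verbatim for such an order. The proof of Theorem \ref{main} also shows again that
$E_\la$ exists and is unique.

\section{Bases for the parabolic module}\label{s3}

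\subsection{The Kazhdan--Lusztig involution}
The ring involution $\kappa(cT_w)=\bar c\,T_{w^{-1}}^{-1}$ of $\cH$, where
$c\in\F$, induces an involution of the parabolic module by
$\kappa(h\cdot1)=\kappa(h)\cdot1$ \cite{deodhar}. The \emph{standard basis} and the
\emph{dual standard basis} of $\cR$ consist respectively of the elements
\[
M_\la=T_{m_\la}\cdot1\qquad\text{and}\qquad
\kappa M_\la=T_{m_\la^{-1}}^{-1}\cdot1\qquad(\la\in P).
\]
Neither depends on $q$.

\begin{Lm}\label{triangular}
Both $\kappa M_\la$ and $\chi(\w_\la)^{-1}e^\la$ lie in
$M_\la+\sum_{\mu<\la}AM_\mu$. Consequently $\{M_\mu\}_{\mu<\la}$ and
$\{\kappa M_\mu\}_{\mu<\la}$ are bases of $\cR_{<\la}$.
\end{Lm}
\begin{proof}
Let $m_\la=s_{i_1}\cdots s_{i_d}\omega$ be reduced, with $\omega\in\Omega$, and let
$x\in W^e$. By \eqref{signs},
\[
T_x^{-1}T_{xm_\la}=T_{i_1}^{\pm1}\cdots T_{i_d}^{\pm1}T_\omega
\ \in\ T_{m_\la}+\sum_{z<m_\la}AT_z .
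\]
Write such a $z$ as $m_\mu v$ with $v\in\W$. Then $\mu<\la$ and
$T_z\cdot1=\chi(v)M_\mu$. Hence
\begin{equation}\label{walk}
T_x^{-1}T_{xm_\la}\cdot1\in M_\la+\sum_{\mu<\la}AM_\mu .
\end{equation}
For $x=m_\la^{-1}$ the left side is $\kappa M_\la$. Now take $x=\tau_\nu$, with
$\nu$ and $\nu+\la$ strictly dominant. Then $xm_\la=\tau_{\nu+\la}\w_\la$ by
\eqref{mla}, so $T_{xm_\la}=T_{\tau_{\nu+\la}}T_{\w_\la^{-1}}^{-1}$ by
\eqref{additive}. The left side of \eqref{walk} is therefore
$e^{-\nu}e^{\nu+\la}\chi(\w_\la)^{-1}$.
\end{proof}

\subsection{Orthogonality}
The following is the main step.

\begin{Prop}\label{gram}
The matrix $G_{\la\mu}=\ip{M_\la}{\kappa M_\mu}$ is symmetric, and
$G_{\la\mu}\in\delta_{\la,\mu}+\fm$.
\end{Prop}
\begin{proof}
Each $w\in W^e$ lies in $\W\tau_\nu\W$ for some dominant $\nu$. By \eqref{signs},
\begin{equation}\label{coset}
T_w=g\,T_{\tau_\nu}\,g',
\end{equation}
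where $g$ and $g'$ are products of $T_1^{\pm1},\dots,T_n^{\pm1}$. These operators
are unitary by Proposition \ref{form}, and so is multiplication by $e^\nu$. Thus
every $T_w$ is unitary. Setting $\psi(h)=\phi(h\cdot1)$ for $h\in\cH$, we get
\begin{equation}\label{Gpsi}
G_{\la\mu}=\ip{T_{m_\la}\cdot1}{T_{m_\mu^{-1}}^{-1}\cdot1}
=\psi(T_{m_\mu^{-1}}T_{m_\la}).
\end{equation}
By Proposition \ref{form}(1), $\psi(ghg')=\chi(gg')\psi(h)$ for all $h\in\cH$ and
$g,g'\in\mathring\cH$. Applied to \eqref{coset} and to its image under $\flat$,
this gives
\begin{equation}\label{values}
\psi(T_w)=\chi(gg')\phi(e^\nu),\qquad
\psi(T_{w^{-1}})=\chi(gg')\psi(T_{\tau_{-\nu}}).
\end{equation}

By \eqref{additive} we have
$T_{\tau_{-\nu}}T_{w_\circ}=T_{w_\circ}T_{\tau_{-w_\circ\nu}}$. Hence
$\psi(T_{\tau_{-\nu}})=\phi(e^{-w_\circ\nu})$, which equals $\phi(e^\nu)$ by
Lemma \ref{dominant}. So \eqref{values} says that $\psi\circ\flat=\psi$, and $G$ is
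symmetric by \eqref{Gpsi}.

If $w\in\W$, then $\psi(T_w)=\chi(w)$. If $w\notin\W$, then $\nu\ne0$, and
$\psi(T_w)\in\fm$ by \eqref{values} and Lemma \ref{dominant}. In view of
\eqref{trace}, this means that
\[
\psi(h)\equiv\sum_{v\in\W}\chi(v)\tr(hT_v)\pmod\fm
\]
for $h$ in the $A$-span of the $T_w$. Therefore
$G_{\la\mu}\equiv\sum_v\chi(v)\tr(T_{m_\mu^{-1}}T_{m_\la v})=\delta_{\la,\mu}$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{main}
For every weight $\la$ we have
$\kappa\widetilde E_\la(q,t)=\widetilde E_\la(q,t)$. The coefficients of
$\widetilde E_\la(q,t)$ are regular at $q=\infty$ and at $q=0$, and
\begin{enumerate}
\item $\widetilde E_\la(\infty,t)=M_\la$;
\item $\widetilde E_\la(0,t)=\kappa M_\la$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Lemma \ref{triangular}, Definition \ref{E} says that $\widetilde E_\la$ is the
element $F=M_\la+\sum_{\mu<\la}b_\mu M_\mu$ satisfying $\ip F{\cR_{<\la}}=0$.
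Testing against the basis $\{\kappa M_\nu\}_{\nu<\la}$ turns this condition into
the finite linear system
\[
\sum_{\mu<\la}b_\mu G_{\mu\nu}=-G_{\la\nu}\qquad(\nu<\la).
\]
By Proposition \ref{gram}, its matrix is congruent to the identity modulo $\fm$,
and its right side lies in $\fm$. So the system has a unique solution, and
$b_\mu\in\F\cap\fm$. This proves (1).

The pairing $(f,g)\mapsto\ip f{\kappa g}$ is $\F$-bilinear, and it is symmetric by
Proposition \ref{gram}. Since $\kappa$ preserves $\cR_{<\la}$, for
$g\in\cR_{<\la}$ we have
\[
\overline{\ip{\kappa F}{g}}=\ip g{\kappa F}=\ip F{\kappa g}=0 .
\]
Also $\kappa F\in M_\la+\cR_{<\la}$ by Lemma \ref{triangular}. By uniqueness,
$\kappa F=F$.

Finally, $F=\kappa F=\kappa M_\la+\sum_{\mu<\la}\bar b_\mu\,\kappa M_\mu$, and each
$\bar b_\mu$ vanishes at $q=0$. This proves (2).
\end{proof}

\begin{Rem}
{\rm For nonreduced $\RR$, the theorem is stated in \cite{ion} after setting
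$t_{01}=t_{2\al_0}$ and $t_{02}=t_{\al_0}$ equal to $1$. That version follows from
ours. Write $b_\mu=f/g$ with $f,g\in A[u]$ coprime. The prime $t_{01}^\half-1$
cannot divide $g$, because it would then divide $f=b_\mu g$ as well, $b_\mu$ being
in $A[[u]]$. So we may set $t_{01}^\half=1$ in $b_\mu$, and the result again has
its expansion in $uA[[u]]$. The same step then applies to $t_{02}$. These
specializations commute with the bar, and neither parameter occurs in $M_\mu$ or
$\kappa M_\mu$. Hence all three assertions persist.}
\end{Rem}

\end{document}
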